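\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainclaim}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\UU}{\mathcal U}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Quasihyperbolic Isometries in Banach Spaces]{The Quasihyperbolic Isometries of Domains in Banach Spaces}
\author{Claude}
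\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of determining the isometries of the quasihyperbolic metric goes back to Martin and Osgood~\cite{MO}. We solve it for all proper domains in real Banach spaces of dimension at least two, with no assumption on the boundary. Up to similarities, the only nontrivial isometries are the inversions of cones in Hilbert spaces and certain reflections of plane domains bounded by logarithmic spirals. The latter show that a quasihyperbolic isometry need not be a M\"obius map. The main step is a Liouville theorem for conformal maps between Banach spaces.
\end{abstract}

\maketitle

\section{Introduction}

Liouville's theorem says that a conformal map between domains of $\R^n$, $n\geq3$, is a M\"obius map. Nevanlinna \cite{Ne} extended it to sufficiently smooth maps in Hilbert spaces. In a finite-dimensional normed space that is not Euclidean, conformal maps are similarities; see Matveev and Troyanov \cite{MT1,MT2}, whose method uses a Euclidean norm built from Lebesgue measure.

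Let $G$ be a proper domain in a Banach space $X$, and put $\delta_G(x)=\dist(x,X\setminus G)$. The \emph{quasihyperbolic metric} of $G$ is
\[
 k_G(x,y)=\inf_\gamma\int_\gamma\frac{ds}{\delta_G},
\]
where $\gamma$ runs over the rectifiable paths from $x$ to $y$ in $G$. It was introduced by Gehring and Palka \cite{GP}, and it underlies V\"ais\"al\"a's theory of quasiconformal maps in Banach spaces \cite{V1}. A \emph{quasihyperbolic isometry} is a bijection $f:G\to G'$ with $k_{G'}(f(x),f(y))=k_G(x,y)$ for all $x,y\in G$.

Martin and Osgood \cite{MO} proved that quasihyperbolic isometries in $\R^n$ are conformal, hence M\"obius if $n\geq3$. H\"ast\"o \cite{Ha} proved that they are similarities when $G$ is a plane domain with $C^3$ boundary other than a half-plane. To our knowledge it has remained open whether they are M\"obius maps for arbitrary plane domains (see \cite{Ha,HIMPS}), and no description has been available in infinite dimensions.

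Throughout, Banach spaces are real and a domain is a nonempty connected open set. A \emph{similarity} is an affine bijection between Banach spaces that multiplies all distances by one constant. A domain $G$ is a \emph{cone with vertex $a$} if $a\notin G$ and $t(G-a)=G-a$ for all $t>0$. In a Hilbert space we write
\[
 I_a(x)=a+\frac{x-a}{\norm{x-a}^2}.
\]
Let $\omega\in\CC\setminus\R$ with $\re\omega=1$, and let $\Sigma\subset\CC$ be an open strip parallel to $\omega$ on which $\exp$ is injective. For $a\in\CC$ we call $G=a+\exp(\Sigma)$ a \emph{spiral domain}. Its \emph{spiral reflection} $R:G\to G$ is given by
\[
 R(a+e^\zeta)=a+e^{\zeta^*},\qquad \zeta^*=-\frac{\omega}{\bar\omega}\,\bar\zeta\qquad(\zeta\in\Sigma).
\]
Here $\zeta\mapsto\zeta^*$ is the Euclidean reflection that fixes $i\omega$ and reverses every line parallel to $\omega$.

The following theorem gives the complete list of isometries.

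\begin{mainclaim}
Let $X$ and $Y$ be Banach spaces with $\dim X\geq2$, and let $G\subsetneq X$ and $G'\subsetneq Y$ be domains. A bijection $f:G\to G'$ is a quasihyperbolic isometry if and only if, for some similarity $S:X\to Y$, one of the following holds on $G$:
\begin{enumerate}
\item[(i)] $f=S$;
\item[(ii)] $X$ is a Hilbert space, $G$ is a cone with vertex $a$, and $f=S\circ I_a$;
\item[(iii)] $X$ is the Euclidean plane, $G$ is a spiral domain, and $f=S\circ R$.
\end{enumerate}
The maps in \textup{(iii)} are not M\"obius maps.
\end{mainclaim}

For example, each branch of $z^i$ is a quasihyperbolic isometry from the complement of $\{e^{(1+i)t}:t\in\R\}\cup\{0\}$ onto its image.

Our use of a sequence quotient follows the proof by Wang, Luo and Tang \cite{WLT} that convex bodies have the strong Mankiewicz property. They rescale an isometry of a ball, pass to a quotient of $\ell_\infty(\N;X)$, and apply Figiel's theorem to the globally defined map that results. We rescale the deviation of $f$ from its tangent map. After an averaging, the result is a quadratic conformal vector field on a whole sequence quotient. If $f$ is not a similarity, the flow of this field forces Ptolemy's inequality. A theorem of Schoenberg then shows that $X$ is a Hilbert space. This leads to our Liouville theorem (Theorem~\ref{thm:liouville}). The exceptional domains are then found from the distance function.

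\section{Preliminaries}

We first fix the notion of conformality, which involves no derivative, and state the two classical theorems that we need.

\begin{definition}
A homeomorphism $f:G\to G'$ between domains in Banach spaces is \emph{conformal with factor} $\lambda:G\to(0,\infty)$ if
\[
 \lim_{y\to x}\frac{\norm{f(y)-f(x)}}{\norm{y-x}}=\lambda(x)\qquad(x\in G).
\]
\end{definition}

Factors multiply under composition, and $f^{-1}$ has factor $1/(\lambda\circ f^{-1})$. If $\lambda\leq L$ on a convex subset of $G$, then $f$ is $L$-Lipschitz there, as one sees by restricting to segments. In a Hilbert space
\begin{equation}\label{eq:inversion}
 \norm{I_a(x)-I_a(y)}=\frac{\norm{x-y}}{\norm{x-a}\norm{y-a}},
\end{equation}
so $I_a$ is conformal with factor $\norm{x-a}^{-2}$.

\begin{theorem}[Mankiewicz \cite{Ma}]\label{thm:mankiewicz}
An isometry from a domain in a Banach space $X$ onto an open subset of a Banach space $Y$ extends to an affine isometry of $X$ onto $Y$.
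\end{theorem}

\begin{corollary}\label{cor:constant}
A conformal map with constant factor is the restriction of a similarity.
\end{corollary}

\begin{proof}
We may assume that the factor is $1$. The map and its inverse are then $1$-Lipschitz on balls, so the map is isometric near each point. By Theorem~\ref{thm:mankiewicz} it agrees locally with surjective affine isometries. These coincide because the domain is connected.
\end{proof}

\begin{theorem}[Schoenberg \cite{Sch}]\label{thm:schoenberg}
A Banach space is a Hilbert space if all its points $x,y,z,w$ satisfy Ptolemy's inequality
\[
 \norm{x-z}\norm{y-w}\leq\norm{x-y}\norm{z-w}+\norm{y-z}\norm{x-w}.
\]
\end{theorem}

\begin{remark}\label{rem:reduction}
Put $t=\norm{x-y}/\delta_G(x)$. As $\delta_G$ is $1$-Lipschitz, we have $k_G(x,y)\geq\log(1+t)$, and $k_G(x,y)\leq-\log(1-t)$ if $t<1$. Hence a quasihyperbolic isometry $f:G\to G'$ is conformal with factor
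\begin{equation}\label{eq:factor}
 \lambda(x)=\frac{\delta_{G'}(f(x))}{\delta_G(x)}.
\end{equation}
This function is continuous, so $f$ is locally Lipschitz. It then follows from \eqref{eq:factor} that $\lambda$ is locally Lipschitz. Conversely, a conformal $C^1$ diffeomorphism with factor \eqref{eq:factor} preserves quasihyperbolic lengths, and is therefore a quasihyperbolic isometry.
\end{remark}

A functional $\phi$ \emph{norms} a vector $v$ if $\norm\phi\leq1$ and $\phi(v)=\norm v$. If $v(t)$ is a $C^1$ curve, then $\norm{v(t)}$ is locally Lipschitz, and at its points of differentiability
\begin{equation}\label{eq:norm-derivative}
 \frac{d}{dt}\norm{v(t)}=\phi(v'(t))\qquad\text{for every $\phi$ norming $v(t)$}.
\end{equation}
Indeed, $s\mapsto\norm{v(s)}-\phi(v(s))$ has a minimum at $s=t$.

Lipschitz maps into a Banach space may be nowhere differentiable, so we average them over a Hilbert cube, as in Godefroy and Kalton \cite{GK}. Let $E$ be a separable Banach space, and let $(e_i)_{i\geq1}$ be unit vectors with dense span $E_0$. Let $\xi_i$ be independent random variables with a $C^\infty$ density supported in $[-1,1]$. Put
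\[
 Z=\sum_{i\geq1}2^{-i}\xi_ie_i,\qquad\text{so that }\norm Z\leq1.
\]
We write $\partial_w$ for the derivative in the direction $w$.

\begin{lemma}\label{lem:average}
Let $r>0$, and let $\Phi$ be an $L$-Lipschitz map from a ball of $E$ with centre $x$ and radius greater than $r$ into a Banach space. Put $\widetilde\Phi(y)=\Ex\,\Phi(y+rZ)$. Then $\widetilde\Phi$ is $C^\infty$ near $x$ on $x+V$ for each finite-dimensional subspace $V\subset E_0$. Moreover, $\partial_w\widetilde\Phi(x)$ exists for all $w\in E$, and it is a linear function of $w$ of norm at most $L$.
\end{lemma}

\begin{proof}
The map $(t_1,\dots,t_k)\mapsto\widetilde\Phi(x+\sum t_ie_i)$ is the convolution of a continuous map with a smooth compactly supported density. This proves the first assertion, and the second for $w\in E_0$. The difference quotients of $\widetilde\Phi$ are $L$-Lipschitz in $w$, so their convergence extends from $E_0$ to $E$.
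\end{proof}

Finally, fix a free ultrafilter $\UU$ on $\N$ and consider the Banach space
\[
 E_\UU=\ell_\infty(\N;E)\big/\{(v_n):\lim\nolimits_\UU\norm{v_n}=0\},
 \qquad\norm{[v_n]}=\lim\nolimits_\UU\norm{v_n}.
\]
The constant sequences form an isometric copy of $E$. We prefer this quotient to the quotient by $c_0(\N;E)$ used in \cite{WLT}, because a bounded sequence of functionals on $E$ defines a functional on $E_\UU$.

\section{Main results}

We begin with the regularity needed for the rescaling. In finite dimensions it follows from \cite{MT2}. The proof is a quantitative form of the reflection proof of the Mazur--Ulam theorem \cite{V2}. Midpoint estimates for almost isometric maps go back to John \cite{Jo} and Gevirtz \cite{Ge}.

\begin{proposition}\label{prop:regularity}
Let $f:G\to G'$ be conformal with a locally Lipschitz factor $\lambda$. Then $f$ is Fr\'echet differentiable, $Df$ is locally Lipschitz in the operator norm, and $Df(x)/\lambda(x)$ is a surjective linear isometry for each $x\in G$.
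\end{proposition}

\begin{proof}
Fix $p\in G$. We first find a ball $B$ around $p$ and a constant $C$ such that
\begin{equation}\label{eq:midpoint}
 \norm{f(a)+f(b)-2f\bigl(\tfrac{a+b}2\bigr)}\leq C\norm{a-b}^2\qquad(a,b\in B).
\end{equation}
For distinct $a,b\in B$ put $m=(a+b)/2$, $r=\norm{a-b}/2$, and
\[
 \sigma(x)=a+b-x,\qquad\tau(x)=f^{-1}\bigl(f(a)+f(b)-f(x)\bigr).
\]
Let $W$ be the closed ball with centre $m$ and radius $2r$. The maps $f$ and $f^{-1}$ are Lipschitz near $p$ and $f(p)$. So, if $B$ is small, $\tau$ is defined near $W$, and $\norm{\tau(x)-x}=O(r)$ on $W$, uniformly in $a,b$. The factor of $\tau$ is $\lambda(x)/\lambda(\tau(x))$. Hence $\tau$ is $K$-Lipschitz on $W$, where $K=1+C_1r\leq2$ and $C_1>0$ does not depend on $a,b$. Both $\sigma$ and $\tau$ are involutions that exchange $a$ and $b$.

Let $N$ be the largest power of two with $K^N\leq2$. Define
\[
 x_0=m,\qquad x_n=\sigma\tau(x_{n-1}),\qquad x_{-n}=\sigma(x_n)\qquad(1\leq n\leq N).
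\]
Since $\sigma\tau$ fixes $a$ and $b$, induction gives $\norm{x_n-a}\leq K^nr$ and $\norm{x_n-b}\leq K^nr$. Thus all these points are defined and lie in $W$. They satisfy $x_{j-1}=\tau\sigma(x_j)$ for $-N<j\leq N$. Applying $\tau\sigma$ a total of $n$ times to the pair $x_{2n},x_0$, we get
\[
 2\norm{x_n-m}=\norm{x_n-x_{-n}}\leq K^n\norm{x_{2n}-m}\qquad(2\leq 2n\leq N).
\]
The cases $n=1,2,4,\dots,N/2$ together give
\[
 N\norm{\tau(m)-m}=N\norm{x_1-m}\leq K^N\norm{x_N-m}\leq4r.
\]
As $K^{2N}>2$, we have $1/N\leq2C_1r/\log2$. Therefore $\norm{\tau(m)-m}=O(r^2)$, and \eqref{eq:midpoint} follows on applying $f$ to $\tau(m)$ and $m$.

Let $x\in B$ and $v\in X$. By \eqref{eq:midpoint}, the terms of index $j$ and $j+1$ of the sequence $2^j(f(x+2^{-j}v)-f(x))$ differ by at most $C2^{-j}\norm v^2$ once $x+2^{-j}v\in B$. So the sequence has a limit $L_xv$, and
\begin{equation}\label{eq:taylor}
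 \norm{f(x+v)-f(x)-L_xv}\leq2C\norm v^2\qquad(x+v\in B).
\end{equation}
Conformality gives $\norm{L_xv}=\lambda(x)\norm v$. Applying \eqref{eq:midpoint} to $x+2^{-j}v$ and $x+2^{-j}w$ gives $L_xv+L_xw=L_x(v+w)$. Hence $L_x$ is bounded and linear, and $L_x=Df(x)$.

For $x,y$ close to $p$ and $\norm v=\norm{x-y}$, expand $f(y+v)-f(y)$ by \eqref{eq:taylor}, once at $y$ and once at $x$. This yields $\norm{L_xv-L_yv}\leq12C\norm v^2$, so $Df$ is Lipschitz near $p$. The same reasoning applies to $f^{-1}$, and the chain rule shows that $Df(x)$ is surjective.
\end{proof}

\begin{proposition}\label{prop:rescaling}
Let $f$ be as in Proposition~\ref{prop:regularity}, with $G\subset X$, and suppose that $\lambda$ is not constant. Then any two vectors of $X$ lie in a closed subspace $E$ with the following property. There are a bounded symmetric bilinear map $\Gamma:E_\UU\times E_\UU\to E_\UU$ and a nonzero $\ell\in(E_\UU)^*$ such that the operators $A_wv=\Gamma(w,v)-\ell(w)v$ satisfy
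\begin{equation}\label{eq:group}
 \norm{\exp(tA_w)}\leq1\qquad\text{for all $w$ and all $t\in\R$}.
\end{equation}
\end{proposition}

\begin{proof}
As $G$ is connected, there is an open ball $B\subset G$ on which $Df$, $\lambda$ and $1/\lambda$ are Lipschitz, and which contains points $p,q$ with $\lambda(p)\neq\lambda(q)$. Choose a separable closed subspace $E$ that contains $p$, $q$ and the two given vectors, and is invariant under
\[
 Df(x)^{-1}Df(y)\qquad(x,y\in E\cap B).
\]
To obtain it, adjoin the required images countably many times and take the closure; continuity of $Df$ preserves separability at each step.

Let $Z$ be the random vector associated with $E$, and put $\lambda_n(x)=\Ex\,\lambda(x+Z/n)$. We consider only large $n$. By Lemma~\ref{lem:average} and the mean value theorem, there are points $a_n\in[p,q]$ with
\begin{equation}\label{eq:slope}
 \partial_{q-p}\lambda_n(a_n)=\lambda_n(q)-\lambda_n(p)\longrightarrow\lambda(q)-\lambda(p)\neq0.
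\end{equation}
For $x\in E$ with $\norm x<2$, define the rescaled maps
\begin{align*}
 H_n(x)&=n^2Df(a_n)^{-1}\bigl(f(a_n+x/n)-f(a_n)\bigr)-nx,\\
 \mu_n(x)&=n\bigl(\lambda(a_n+x/n)/\lambda(a_n)-1\bigr).
\end{align*}
Then
\[
 U_n(x):=\Id+\tfrac1nDH_n(x)=Df(a_n)^{-1}Df(a_n+x/n)|_E
\]
is a linear similarity of $E$ with ratio $1+\mu_n(x)/n$. In particular $H_n$ takes values in $E$. The maps $DH_n$ and $\mu_n$ vanish at $0$ and are Lipschitz uniformly in $n$. Below, the implied constants are independent of all variables.

Let $\norm x,\norm y<2$, and let $\kappa$ be the ratio of the similarity $U=U_n(x)^{-1}U_n(y)$. Then
\begin{align*}
 n(U-\Id)&=DH_n(y)-DH_n(x)+O(\norm{x-y}/n),\\
 n(\kappa-1)&=\mu_n(y)-\mu_n(x)+O(\norm{x-y}/n).
\end{align*}
If $\phi$ norms $v\in E$, then $\phi(Uv-v)\leq(\kappa-1)\norm v$. This inequality, and the one obtained by exchanging $x$ and $y$, give
\begin{equation}\label{eq:almost}
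 \begin{split}
 \phi\bigl(DH_n(y)v-DH_n(x)v\bigr)={}&\bigl(\mu_n(y)-\mu_n(x)\bigr)\norm v\\
 &+O(\norm{x-y}\norm v/n).
 \end{split}
\end{equation}

By Lemma~\ref{lem:average} we may define, for $v,w\in E$,
\[
 \Gamma_n(w,v)=\frac d{ds}\Big|_{s=0}\Ex\,DH_n(sw+Z)v,\qquad
 \ell_n(w)=\frac d{ds}\Big|_{s=0}\Ex\,\mu_n(sw+Z).
\]
These maps are bilinear and linear, respectively, and bounded uniformly in $n$. For $v,w\in E_0$, the vector $\Gamma_n(w,v)$ is a mixed second derivative of $\Ex\,H_n(\cdot+Z)$, which is smooth on the span of $v$ and $w$. By density, $\Gamma_n$ is symmetric.

Put $A_{n,w}v=\Gamma_n(w,v)-\ell_n(w)v$. In \eqref{eq:almost} take $x=Z$ and $y=sw+Z$, average, divide by $s$, and let $s\to0$. We obtain a constant $C$ such that
\[
 |\phi(A_{n,w}v)|\leq\frac Cn\norm w\norm v\qquad\text{whenever $\phi$ norms $v$}.
\]
Applying \eqref{eq:norm-derivative} to the curves $t\mapsto\exp(tA_{n,w})v$, we deduce that
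\[
 \norm{\exp(tA_{n,w})}\leq\exp(C|t|\norm w/n).
\]

Now set $\Gamma([w_n],[v_n])=[\Gamma_n(w_n,v_n)]$ and $\ell([w_n])=\lim_\UU\ell_n(w_n)$. For $w=[w_n]$ we have $\exp(tA_w)[v_n]=[\exp(tA_{n,w_n})v_n]$, and \eqref{eq:group} follows. Finally, $\ell_n(q-p)=\partial_{q-p}\lambda_n(a_n)/\lambda(a_n)$, so $\ell\neq0$ by \eqref{eq:slope}.
\end{proof}

\begin{remark}
In a Hilbert space the model is $\ell=\ip{\cdot}{e}$ and $\Gamma(v,v)=2\ip ve\,v-\norm v^2e$. This vector field generates a one-parameter group of M\"obius maps. The next lemma shows that no other norm supports such a field.
\end{remark}

\begin{lemma}\label{lem:ptolemy}
Let $F$ be a Banach space. Suppose that a bounded symmetric bilinear map $\Gamma:F\times F\to F$ and a nonzero $\ell\in F^*$ satisfy \eqref{eq:group}. Then $F$ is a Hilbert space.
\end{lemma}

\begin{proof}
Let $\phi$ norm $v\neq0$. The function $t\mapsto\phi(\exp(tA_w)v)$ has a maximum at $0$, so $\phi(A_wv)=0$ and $\phi(A_w^2v)\leq0$. The first relation reads
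\begin{equation}\label{eq:conformal-field}
 \phi(\Gamma(w,v))=\ell(w)\norm v\qquad(w\in F).
\end{equation}
By symmetry of $\Gamma$ and \eqref{eq:conformal-field} with $w=A_vv$,
\[
 0\geq\phi(A_v^2v)=\phi(\Gamma(v,A_vv))-\ell(v)\phi(A_vv)=\ell(A_vv)\norm v.
\]
Therefore
\begin{equation}\label{eq:riccati}
 \ell(\Gamma(v,v))\leq\ell(v)^2\qquad(v\in F).
\end{equation}

Let $x_t$, $t\geq0$, be the maximal solution of $x_t'=\Gamma(x_t,x_t)$ with $x_0=x$. Two solutions satisfy $(x_t-y_t)'=\Gamma(x_t+y_t,x_t-y_t)$. By \eqref{eq:norm-derivative} and \eqref{eq:conformal-field},
\begin{equation}\label{eq:flow}
 \norm{x_t-y_t}=\norm{x-y}\exp\int_0^t\bigl(\ell(x_s)+\ell(y_s)\bigr)\,ds.
\end{equation}
This applies in particular to the solution $y_t=0$.

Suppose that $\ell(x)=-1/c<0$. As long as $\ell(x_t)<0$, inequality \eqref{eq:riccati} shows that $-1/\ell(x_t)$ has derivative at most $1$. Thus $\ell(x_t)\leq-1/(c+t)$ on the whole interval of existence, and \eqref{eq:flow} gives
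\[
 0<\norm{x_t}\leq\frac c{c+t}\norm x.
\]
The vector field is Lipschitz on bounded sets. Hence $x_t$ exists for all $t\geq0$, and $x_t\to0$.

Now let $x,y,z$ lie in the half-space $\{\ell<0\}$. By \eqref{eq:flow}, the number
\[
 \rho(x,y)=\frac{\norm{x_t-y_t}}{\norm{x_t}\norm{y_t}}
\]
does not depend on $t$. It follows that
\[
 \Bigl|\frac{\norm{x_t}}{\norm{y_t}}-1\Bigr|\leq\rho(x,y)\norm{x_t}\longrightarrow0,
\]
and likewise for the other pairs. Divide the triangle inequality for $x_t,y_t,z_t$ by $\norm{x_t}^2$ and let $t\to\infty$. We get $\rho(x,z)\leq\rho(x,y)+\rho(y,z)$. At $t=0$ this says that
\[
 \norm{x-z}\norm y\leq\norm{x-y}\norm z+\norm{y-z}\norm x.
\]
By continuity, the same holds on $\{\ell\leq0\}$.

Given any four points, translate to the origin one at which $\ell$ is largest. The other three then lie in $\{\ell\leq0\}$, and permuting them yields all three Ptolemy inequalities of the quadruple. Theorem~\ref{thm:schoenberg} completes the proof.
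\end{proof}

For Hilbert spaces we use Nevanlinna's computation \cite{Ne}, in a weak form adapted to the regularity at hand.

\begin{lemma}\label{lem:quadratic}
Let $f$ be as in Proposition~\ref{prop:regularity}, where $G$ lies in a Hilbert space $X$ of dimension at least three. Then
\[
 1/\lambda(x)=\alpha\norm x^2+\ip xe+\beta\qquad(x\in G)
\]
for some $\alpha,\beta\in\R$ and $e\in X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:regularity}, the target is also a Hilbert space. Put $u=1/\lambda$, and denote directional derivatives by subscripts. The maps $f_v$ are locally Lipschitz, and
\begin{equation}\label{eq:gram}
 \ip{f_v}{f_w}=\lambda^2\ip vw.
\end{equation}
On each finite-dimensional affine subspace, $u$ and the $f_v$ are differentiable almost everywhere in the directions of that subspace, and mixed derivatives commute.

Fix a ball $B\subset G$ and a three-dimensional affine subspace $P$ that meets $B$. We claim that, for orthogonal $v,w$ parallel to $P$,
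\begin{equation}\label{eq:mixed}
 T:=uf_{vw}+u_vf_w+u_wf_v=0\qquad\text{a.e. on }P\cap B.
\end{equation}
Let $z\in X$. Differentiating \eqref{eq:gram} for the three pairs among $v,w,z$ gives
\[
 \ip{f_{vw}}{f_z}=\lambda\lambda_v\ip wz+\lambda\lambda_w\ip vz,
\]
that is, $\ip T{f_z}=0$, almost everywhere on $(P+\R z)\cap B$. For a test function $\eta$ on $P\cap B$, the integral
\[
 \int_P\ip T{f_z}(x+tz)\,\eta(x)\,dx
\]
therefore vanishes for almost all small $t$. It is continuous in $t$. Indeed, the translates of $u,f_v,f_w,f_z$ vary continuously in the uniform norm, and their derivatives along $P$ are uniformly bounded and hence vary weakly continuously in $L^2_{\rm loc}$. So $\ip T{f_z}=0$ almost everywhere on $P\cap B$. Let $z$ run through a countable dense subset of a separable subspace that contains almost all the vectors $Df(x)^{-1}T(x)$, $x\in P\cap B$. This proves \eqref{eq:mixed}.

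Let $a,b,c$ be any orthonormal vectors parallel to $P$, and put $N=uf_b$. By \eqref{eq:mixed}, $N_a=-u_bf_a$ and $N_c=-u_bf_c$. The map $\zeta=\eta u^2f_c$ is Lipschitz with compact support, so $\int_P\ip{N_a}{\zeta_c}=\int_P\ip{N_c}{\zeta_a}$. Since $f_{ac}=f_{ca}$, $\ip{f_a}\zeta=0$ and $\ip{f_c}\zeta=\eta$, we obtain
\[
 0=\int_Pu_b\bigl(\ip{f_c}{\zeta_a}-\ip{f_a}{\zeta_c}\bigr)
 =\int_Pu_b\bigl(\partial_a\ip{f_c}\zeta-\partial_c\ip{f_a}\zeta\bigr)
 =\int_Pu_b\eta_a.
\]
Thus $u_{ab}=0$ as a distribution on $P\cap B$, for every orthonormal pair $a,b$. The pair $(a\pm b)/\sqrt2$ gives $u_{aa}=u_{bb}$. So $u_{aa}=u_{bb}=u_{cc}$, and this distribution is constant because $\partial_bu_{aa}=\partial_cu_{bb}=\partial_au_{cc}=0$. Hence $u-\alpha_P\norm\cdot^2$ is affine on $P\cap B$ for some $\alpha_P\in\R$.

Any two lines lie in a three-dimensional affine subspace, so $\alpha_P$ does not depend on $P$. The continuous function $u$ therefore has the stated form on $B$. Two such polynomials that agree on an open set are equal, and $G$ is connected.
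\end{proof}

\begin{theorem}[Liouville's theorem in Banach spaces]\label{thm:liouville}
Let $f$ be a conformal map on a domain $G$ of a Banach space $X$, with a locally Lipschitz factor.
\begin{enumerate}
\item[(a)] If $X$ is not a Hilbert space, then $f$ is the restriction of a similarity.
\item[(b)] If $X$ is a Hilbert space and $\dim X\geq3$, then $f=S$ or $f=S\circ I_a$ on $G$, where $S$ is a similarity and $a\notin G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that the factor $\lambda$ is not constant. By Proposition~\ref{prop:rescaling} and Lemma~\ref{lem:ptolemy}, any two vectors of $X$ lie in a subspace $E$ for which $E_\UU$ is a Hilbert space. Then $X$ satisfies the parallelogram law, a contradiction. So Corollary~\ref{cor:constant} applies.

(b) Fix $p\in G$. The map $g=I_{f(p)}\circ f\circ I_p$ is conformal on the domain $I_p(G\setminus\{p\})$, which contains the complement of a ball. Its factor is locally Lipschitz, and at $I_p(y)$ it equals
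\begin{equation}\label{eq:conjugate}
 \lambda(y)\,\frac{\norm{y-p}^2}{\norm{f(y)-f(p)}^2}.
\end{equation}
This tends to $1/\lambda(p)$ as $y\to p$. The polynomial that Lemma~\ref{lem:quadratic} attaches to $g$ is thus bounded at infinity, and hence constant. By Corollary~\ref{cor:constant}, $g$ extends to a similarity, of ratio $c$ say.

Let $q$ be the point that this similarity sends to $f(p)$. Then $\norm{f(y)-f(p)}^{-1}=c\norm{I_p(y)-q}$ for $y\in G\setminus\{p\}$. Since \eqref{eq:conjugate} equals $c$,
\[
 1/\lambda(y)=c\norm{y-p}^2\norm{I_p(y)-q}^2.
\]
If $q=p$, then $\lambda$ is constant. Otherwise put $a=I_p(q)$. By \eqref{eq:inversion}, $1/\lambda(y)$ is a constant multiple of $\norm{y-a}^2$. Then $a\notin G$, and $f\circ I_a$ has constant factor. In both cases Corollary~\ref{cor:constant} gives the conclusion.
\end{proof}

It remains to find the domains on which a map other than a similarity can satisfy \eqref{eq:factor}. We write $\delta=\delta_G$ and $\delta'=\delta_{G'}$.

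\begin{proposition}\label{prop:cone}
Let $G$ be a domain in a Hilbert space, let $a\notin G$, and put $G'=I_a(G)$. Then $I_a:G\to G'$ is a quasihyperbolic isometry if and only if $G$ is a cone with vertex $a$.
\end{proposition}

\begin{proof}
Take $a=0$ and write $I=I_0$. By Remark~\ref{rem:reduction}, $I$ is an isometry exactly when
\begin{equation}\label{eq:cone}
 \delta'(I(x))=\delta(x)/\norm x^2\qquad(x\in G).
\end{equation}
For a cone this holds, since $G'=G$ and $\delta$ is positively homogeneous.

Conversely, assume \eqref{eq:cone}. If $0\neq p\notin G$, then $I(p)\notin G'$. So \eqref{eq:inversion} gives
\begin{equation}\label{eq:outside}
 \norm p\,\delta(y)\leq\norm y\norm{y-p}\qquad(y\in G,\ p\notin G),
\end{equation}
the case $p=0$ being trivial.

Fix $x\in G$ and put $d=\delta(x)$. Choose $p_n\notin G$ such that $\norm{x-p_n}\to d$ and $\ip{p_n}{x-p_n}$ has a limit $\beta$. For $0<t<1$, the points $y_n=p_n+t(x-p_n)$ satisfy $\norm{y_n-p_n}\to td$ and
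\[
 \delta(y_n)\geq d-(1-t)\norm{x-p_n}\longrightarrow td.
\]
Hence \eqref{eq:outside} gives
\[
 0\leq\lim_n\bigl(\norm{y_n}^2-\norm{p_n}^2\bigr)=2t\beta+t^2d^2.
\]
Letting $t\to0$, we find $\beta\geq0$. Consequently, for small $h>0$,
\[
 \delta((1-h)x)^2\leq\lim_n\norm{x-p_n-hx}^2\leq d^2-2hd^2+h^2\norm x^2,
\]
so that $\delta((1-h)x)\leq(1-h)\delta(x)+O(h^2)$.

This holds at every point of $G$. So the locally Lipschitz function $s\mapsto\delta(sx)/s$ is nondecreasing on the maximal interval $J\subset(0,\infty)$ around $1$ on which $sx\in G$. The same argument applies to $I:G'\to G$. It shows that
\[
 s\longmapsto\frac{\delta'(sI(x))}s=\frac{s\,\delta(x/s)}{\norm x^2}
\]
is nondecreasing for $1/s\in J$. Together these facts give $\delta(sx)=s\delta(x)$ on $J$. As $\delta$ is continuous, $J=(0,\infty)$, and $G$ is a cone.
\end{proof}

\begin{proposition}\label{prop:plane}
Let $G,G'\subsetneq\CC$ be domains. Every quasihyperbolic isometry $f:G\to G'$ has one of the forms \textup{(i)--(iii)} of the Main Theorem. The reflection of a spiral domain is a quasihyperbolic isometry, and it is not a M\"obius map.
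\end{proposition}

\begin{proof}
By Remark~\ref{rem:reduction} and Proposition~\ref{prop:regularity}, $f$ is holomorphic or antiholomorphic. After composing with a similarity we may assume that it is holomorphic, so $\lambda=|f'|$. Put $w=f''/f'$. If $w\equiv0$, then $f$ is a similarity. Assume from now on that $w\not\equiv0$, and put $\psi=-2/w$.

We identify gradients with complex numbers, so that $\nabla\log\lambda=\bar w$. Let $\delta$ be differentiable at $z\in G$, with $w(z)\neq0$. Then $\nu=\nabla\delta(z)$ has modulus $1$. Since $\delta'\circ f=\lambda\delta$, the function $\delta'$ is differentiable at $f(z)$, and its gradient also has modulus $1$. This means that $|\nu+\delta\bar w|=1$ at $z$, or equivalently
\begin{equation}\label{eq:eikonal}
 \re\bigl(\bar\nu\,\psi(z)\bigr)=\delta(z).
\end{equation}

The point of $\CC\setminus G$ nearest to $z$ is $p=z-\delta(z)\nu$. The inequalities
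\[
 \delta(z)-|y-z|\leq\delta(y)\leq|y-p|
\]
are equalities on the segment $[p,z]$. So $\delta$ is differentiable on $(p,z]$, with gradient $\nu$. Thus \eqref{eq:eikonal} gives $\re(\bar\nu\,\psi(p+t\nu))=t$ for $t\leq\delta(z)$ close to $\delta(z)$. Differentiating in $t$, we find $\re\psi'(z)=1$.

By Rademacher's theorem this holds for almost all $z\in G$. Hence the meromorphic function $\psi'$ is a constant $\omega$ with $\re\omega=1$, and $\psi(z)=\omega(z-a)$. As $w$ has no poles, $a\notin G$. Translate so that $a=0$. Then
\begin{equation}\label{eq:ode}
 \frac{f''(z)}{f'(z)}=-\frac2{\omega z}.
\end{equation}

Consider the locally Lipschitz function $D(\zeta)=\delta(e^\zeta)/|e^\zeta|$ on $\CC$. By \eqref{eq:eikonal}, $\partial_\omega D=0$ almost everywhere on $\{D>0\}$. The same is true on $\{D=0\}$, where $D$ is minimal. So $D$ is constant on the lines parallel to $\omega$, and
\begin{equation}\label{eq:invariance}
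 e^{t\omega}G=G\qquad(t\in\R).
\end{equation}
If $\omega=1$, then $G$ is a cone, and \eqref{eq:ode} gives $f(z)=c_1/z+c_2$. This is case (ii).

Let $\omega\neq1$, so that $\omega\notin\R$. If a closed curve in $G$ winds $m$ times around $0$, the argument principle for $f'$ and \eqref{eq:ode} show that $2m/\omega$ is an integer. Hence $m=0$, and $\log z$ has a branch on $G$. Its image $\Sigma$ is a domain, which by \eqref{eq:invariance} is a union of lines parallel to $\omega$. Since $\exp$ is injective on $\Sigma$, it is a strip, and $G$ is a spiral domain. Integrating \eqref{eq:ode} and using $\omega+\bar\omega=2$, we get
\[
 f(z)=c_1z^\gamma+c_2,\qquad\gamma=1-\frac2\omega=-\frac{\bar\omega}\omega.
\]
Since $z^\gamma=\overline{R(z)}$, this is case (iii).

Conversely, let $G=\exp(\Sigma)$ be a spiral domain. It satisfies \eqref{eq:invariance}, so $D$ is constant on the lines parallel to $\omega$. In the coordinate $\zeta\in\Sigma$, the quasihyperbolic length element is $|d\zeta|/D(\zeta)$. The reflection $\zeta\mapsto\zeta^*$ preserves it, so $R$ is a quasihyperbolic isometry. Finally, $\gamma\notin\R$, so the Schwarzian derivative $(1-\gamma^2)/(2z^2)$ of $\overline R$ is not zero. Hence $R$ is not a M\"obius map.
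\end{proof}

\begin{mainclaim}
Let $X$ and $Y$ be Banach spaces with $\dim X\geq2$, and let $G\subsetneq X$ and $G'\subsetneq Y$ be domains. A bijection $f:G\to G'$ is a quasihyperbolic isometry if and only if, for some similarity $S:X\to Y$, one of the following holds on $G$:
\begin{enumerate}
\item[(i)] $f=S$;
\item[(ii)] $X$ is a Hilbert space, $G$ is a cone with vertex $a$, and $f=S\circ I_a$;
\item[(iii)] $X$ is the Euclidean plane, $G$ is a spiral domain, and $f=S\circ R$.
\end{enumerate}
The maps in \textup{(iii)} are not M\"obius maps.
\end{mainclaim}

\begin{proof}
Similarities preserve quasihyperbolic lengths. So the sufficiency and the last assertion follow from Propositions~\ref{prop:cone} and~\ref{prop:plane}.

Let $f$ be a quasihyperbolic isometry. By Remark~\ref{rem:reduction}, it is conformal with a locally Lipschitz factor. If $X$ is not a Hilbert space, Theorem~\ref{thm:liouville}(a) gives (i). If $X$ is a Hilbert space of dimension at least three, Theorem~\ref{thm:liouville}(b) gives either (i) or $f=S\circ I_a$ with $a\notin G$. In the second case $I_a$ is a quasihyperbolic isometry from $G$ onto $I_a(G)$, and Proposition~\ref{prop:cone} gives (ii). If $X$ is the Euclidean plane, then so is $Y$ by Proposition~\ref{prop:regularity}, and Proposition~\ref{prop:plane} applies.
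\end{proof}

\begin{remark}
The Lipschitz condition on the factor in Theorem~\ref{thm:liouville} holds for every quasihyperbolic isometry and for every conformal map of class $C^2$. We do not know whether a continuous factor would suffice in infinite dimensions.
\end{remark}

Cones and spiral domains are unbounded, and $X\setminus\{0\}$ is a cone. The Main Theorem therefore has the following consequence.

\begin{corollary}
Let $X$ be a Banach space of dimension at least two. Every quasihyperbolic isometry defined on a bounded domain of $X$ is the restriction of a similarity. The same is true for all proper domains of $X$ if and only if $X$ is not a Hilbert space.
\end{corollary}

\end{document}
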